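\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\inr}{\mathsf{INR}}
\newcommand{\nt}{N_{\mathrm T}}
\newcommand{\nr}{N_{\mathrm R}}
\newcommand{\rif}{R_{\mathrm{IF}}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Integer-Forcing by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integer-forcing linear receiver of Zhan, Nazer, Erez, and Gastpar attains
the optimal diversity-multiplexing tradeoff of the Rayleigh MIMO channel with
independent data streams. Existing proofs of this and related results draw on
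transference theorems or on lattice basis reduction. This paper gives a short
proof that cites neither. The pigeonhole principle shows that a noisy row of
the integer matrix can be exchanged for a better one, unless the channel nearly
annihilates a short integer vector. The probability of that event is bounded by
a harmonic sum. The resulting outage bound holds at every SNR and is tight to
within a factor linear in the rate, for rates bounded away from zero. The same
two steps give the generalized degrees-of-freedom under interference. A direct
proof of the underlying coding theorem is included, so that no outside result
on lattices is needed.
\end{abstract}

\section{Introduction}

A multiple-antenna receiver can separate its data streams with a linear filter
and pass each one to a single-user decoder. Under slow fading this costs
diversity, because the filter amplifies the noise whenever the channel matrix
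is ill-conditioned. Zhan, Nazer, Erez, and Gastpar \cite{zneg} showed that the
loss disappears if the decoders may recover any full-rank set of integer
combinations of the streams. Their main theorem \cite[Theorem 5]{zneg} states
that, with $\nt$ transmit and $\nr\ge\nt$ receive antennas, this
\emph{integer-forcing} receiver has diversity $\nr(1-r/\nt)$ at multiplexing
gain $r$. This is the diversity-multiplexing tradeoff (DMT) of joint maximum
likelihood (ML) decoding of independent streams \cite{zt}.

The difficulty is to find many good integer vectors that are also linearly
independent. Earlier work deals with it in one of two ways.

\noindent\textbf{Transference Theorems:} The proof in \cite{zneg} writes the
rate in terms of the last successive minimum of a lattice. It passes to the
dual lattice by a theorem of Lagarias, Lenstra, and Schnorr \cite{lls}, and
then applies a tail bound of Taherzadeh, Mobasher, and Khandani
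\cite[Lemma 3]{tmk}. Ordentlich and Erez \cite{oe15} use transference to
compare integer-forcing with the minimum distance of a received constellation.
Domanovitz and Erez \cite{de} follow transference by a union bound over integer
vectors, which is the shortest route to outage bounds that we know of. In each
case the main work is done by the cited theorem. Its standard proofs use
Minkowski's second theorem \cite{mahler}, Korkin--Zolotarev bases and Hermite's
constant \cite{lls}, or Fourier analysis of discrete Gaussian measures
\cite{bana}.

\noindent\textbf{Basis Reduction:} For uncoded transmission, one can instead
use the properties of a Lenstra--Lenstra--Lov\'asz reduced basis. This gives
the receive diversity \cite{tmklll} and, after regularizing the channel, the
DMT of ML detection \cite{je}. Here the work lies in the theory of reduced
bases.

In this paper, we replace these tools by a single local move.

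\noindent\textbf{Exchanging One Row:} Consider the channel from
\cite[Example 3]{zneg},
\[
\m H=\begin{bmatrix}1&1\\0&\epsilon\end{bmatrix},\qquad
\m H\begin{bmatrix}1\\-1\end{bmatrix}=\begin{bmatrix}0\\-\epsilon\end{bmatrix}.
\]
It nearly annihilates the integer vector $\m d=[1\ \ {-1}]^T$. Every full-rank
integer matrix has a row that is not orthogonal to $\m d$, and that row is
noisy. To see that this is the only way to fail, take a best integer matrix,
delete its noisiest row, and let $\m d$ be the integer normal to the other
rows. The pigeonhole principle supplies a replacement row whose noise level is
at most half the old one, plus a term that depends on $\m d$. Since the matrix
was already best, that term must be large. The move works because
integer-forcing, unlike basis reduction, does not require a unimodular matrix.

The inequality obtained in this way (Lemma~\ref{l:ex}) is a weak form of
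Mahler's transference principle \cite{mahler}, and the pigeonhole step is
Dirichlet's. The union bound that follows it is in the spirit of
\cite{tmk,de}, and the use of regularization to keep $\m d$ bounded appears in
\cite{je}. Our contribution is the exchange argument and the resulting proof,
which takes under a page with nothing left to cite.

Section~\ref{s:prob} fixes the model and Section~\ref{s:rx} recalls the
receiver. Section~\ref{s:fade} states the main theorem, and
Section~\ref{s:int} treats interference. The proof of the main theorem is
Appendix~\ref{a:dmt}, which needs only the rate formula \eqref{e:rate}. The
other appendices prove companion results and are not used in it.

\section{Problem Statement}\label{s:prob}

Logarithms are to base $2$, and $\log^+x=\max(\log x,0)$. We write
$\|\cdot\|$ for the Euclidean norm, and $\lambda_{\min}$, $\lambda_{\max}$ for
extreme singular values. A complex $\nr\times\nt$ channel $\m H_{\mathrm C}$ is
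represented by the real matrix
\[
\m H=\begin{bmatrix}
\operatorname{Re}\m H_{\mathrm C}&-\operatorname{Im}\m H_{\mathrm C}\\
\operatorname{Im}\m H_{\mathrm C}&\operatorname{Re}\m H_{\mathrm C}
\end{bmatrix},
\]
which has $M=2\nt$ columns $\m h_1,\dots,\m h_M$.

\begin{definition}[Encoders]
Encoder $\ell\in\{1,\dots,M\}$ maps a message $\m w_\ell\in\Z_p^k$, with $p$
prime, to $\m x_\ell\in\R^n$ with $\|\m x_\ell\|^2\le n\,\snr$. The messages
are independent and uniform, and the \emph{sum rate} is $M(k/n)\log p$.
\end{definition}

\begin{definition}[Channel]
The receiver observes $\m Y=\m H\m X+\m Z$, where $\m X$ has rows
$\m x_\ell^T$ and $\m Z$ has i.i.d.\ $\mathcal N(0,1)$ entries. Only the
receiver knows $\m H$.
\end{definition}

\section{Receiver Architecture}\label{s:rx}

\subsection{Achievable Rates}

The receiver chooses a full-rank matrix $\m A\in\Z^{M\times M}$ with rows
$\m a_m^T$ and a real equalizer $\m B$ with rows $\m b_m^T$. Decoder $m$ sees
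only $\m b_m^T\m Y$, and from it estimates
$\sum_\ell a_{m,\ell}\m w_\ell\bmod p$. These $M$ equations are then solved for
the messages. As an estimate of $\m a_m^T\m X$, the signal $\m b_m^T\m Y$ has
effective noise variance
\begin{equation}\label{e:noise}
\sigma_m^2=\|\m b_m\|^2+\snr\,\|\m H^T\m b_m-\m a_m\|^2 .
\end{equation}
The \emph{integer-forcing rate} is
\[
\rif(\m H)=\frac M2\max_{\m A,\m B}\min_m\log^+\frac{\snr}{\sigma_m^2}.
\]
The following is \cite[Theorem 2]{zneg}, in a form that allows for fading.

\begin{theorem}\label{t:code}
Fix $\snr$, $R>0$, $\epsilon>0$, and any distribution of $\m H$, possibly a
point mass. For large $n$ there are encoders of sum rate at least $R$ for which
the integer-forcing receiver has error probability at most
$\P(\rif(\m H)\le R)+\epsilon$.
\end{theorem}

In \cite{zneg} this is derived from the compute-and-forward theorem of Nazer
and Gastpar \cite{ng}. Appendix~\ref{a:code} gives a direct proof.

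\subsection{Optimizing the Equalizer}

Let $\m Q=\m I+\snr\,\m H^T\m H$. The gradient of the convex function
\eqref{e:noise} vanishes at $\m b_m=\snr\,\m H\m Q^{-1}\m a_m$, where
$\sigma_m^2=\snr\,\m a_m^T\m Q^{-1}\m a_m$. Hence, as in
\cite[Theorem 4]{zneg},
\begin{equation}\label{e:rate}
\rif=\frac M2\log^+\gamma(\m Q),\quad
\gamma(\m Q)=\max_{\m A}\min_m\frac1{\m a_m^T\m Q^{-1}\m a_m},
\end{equation}
where $\m A$ ranges over full-rank integer matrices. \emph{Exact}
integer-forcing uses $\m B=\m A(\m H^T\m H)^{-1}\m H^T$ instead. Its rate
$R_{\mathrm{exact}}\le\rif$ is given by \eqref{e:rate} with
$\snr\,\m H^T\m H$ in place of $\m Q$.

\section{Outage under Slow Fading}\label{s:fade}

\subsection{Model and Definitions}

In this section $\m H_{\mathrm C}$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries and
$\nr\ge\nt$.

\begin{definition}[DMT]
The receiver has \emph{diversity} $d_{\mathrm{IF}}(r)$ at \emph{multiplexing
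gain} $r$ if
\[
\lim_{\snr\to\infty}\frac{-\log\P(\rif(\m H)<R)}{\log\snr}=d_{\mathrm{IF}}(r)
\]
for all target rates $R=R(\snr)$ that are bounded away from zero and satisfy
$R/\log\snr\to r$.
\end{definition}

\subsection{Diversity-Multiplexing Tradeoff}

\begin{theorem}[Main Theorem]\label{t:dmt}
There are constants $C_1,C_2>0$, depending only on $\nt$ and $\nr$, such that
for all $\snr>0$ and $R>0$, with $\Gamma=2^{R/\nt}$,
\begin{align}
\P(\rif\le R)&\le C_1(1+R)\Big(\frac{\Gamma}{\snr}\Big)^{\nr},\label{e:up}\\
\P(\rif<R)&\ge C_2\min\Big(1,\frac{\Gamma-1}{\snr}\Big)^{\nr}.\label{e:low}
\end{align}
In particular, for every $r\in[0,\nt]$,
\[
d_{\mathrm{IF}}(r)=\nr\Big(1-\frac r{\nt}\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{a:dmt}. The argument of \cite{zneg} also covers
exact integer-forcing, and so does ours, with a few more lines given in
Appendix~\ref{a:exact}.

\begin{corollary}\label{c:exact}
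Exact integer-forcing has the same DMT.
\end{corollary}

\subsection{Discussion}

By Theorem~\ref{t:code}, the bound \eqref{e:up} is met by the error probability
of actual codes, up to an arbitrarily small additive term. The event behind
\eqref{e:low} is a fade in which one stream cannot carry its share of the rate
even with the others removed. Joint ML decoding is then in outage too, so the
tradeoff is optimal.

The loss in \eqref{e:up} is a factor $1+R$, where the proof in \cite{zneg}
loses $\nr+1$ powers of $\log\snr$. At a fixed rate, the outage probability is
therefore of exact order $\snr^{-\nr}$.

\section{Interference Mitigation}\label{s:int}

Now let $\m H\in\R^{M\times M}$ and $\m J\in\R^{M\times K}$ be fixed, with
$1\le K\le M$. The receiver observes $\m Y=\m H\m X+\m J\m V+\m Z$, where
$\m V$ has i.i.d.\ $\mathcal N(0,\inr)$ entries and $\inr=\snr^\alpha$.
Multiplying $\m Y$ by $(\m I+\inr\,\m J\m J^T)^{-1/2}$ whitens the noise and
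can be absorbed into $\m B$. Thus Theorem~\ref{t:code} and \eqref{e:rate} apply
with
\begin{equation}\label{e:QJ}
\m Q=\m I+\snr\,\m H^T(\m I+\inr\,\m J\m J^T)^{-1}\m H .
\end{equation}
The generalized degrees-of-freedom were found in \cite[Theorem 7]{zneg}.

\begin{theorem}\label{t:dof}
For every invertible $\m H$, almost every $\m J$, and all $\alpha\in[0,1]$,
\[
\lim_{\snr\to\infty}\frac{\rif}{\frac12\log(1+\snr)}=M-K\alpha .
\]
\end{theorem}

The original proof combines Minkowski's second theorem, Dirichlet's theorem,
and the Khintchine--Groshev theorem. Appendix~\ref{a:dof} obtains the result
from the two lemmas that prove Theorem~\ref{t:dmt}.

\section{Concluding Remarks}

The high-SNR optimality of integer-forcing follows from the fact that a best
integer matrix cannot be improved by changing one row. This simplicity has a
price in the constant. Lemma~\ref{l:ex} loses a factor $M^{O(M)}$, while
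\cite{lls,bana} lose only a power of $M$. No exponent is affected, but those
theorems remain preferable for numerical bounds on the gap to capacity.

\appendices

\section{Proof of Theorem~\ref{t:dmt}}\label{a:dmt}

We need one deterministic and one probabilistic lemma. Set
$\kappa=4(2M)^{2M-2}$.

\begin{lemma}[Row Exchange]\label{l:ex}
For every positive definite $M\times M$ matrix $\m Q$, there is a nonzero
$\m d\in\Z^M$ with $\m d^T\m Q\m d\le\kappa\,\gamma(\m Q)$.
\end{lemma}

\begin{IEEEproof}
Consider the norm $\nu(\m a)=(\m a^T\m Q^{-1}\m a)^{1/2}$. Choose linearly
independent $\m a_1,\dots,\m a_M\in\Z^M$ that minimize $\sum_m\nu(\m a_m)$,
numbered so that $\tau=\nu(\m a_M)$ is the largest term. By \eqref{e:rate},
$\tau^{-2}\le\gamma(\m Q)$.

Let $\m d$ be an integer vector with coprime entries that is orthogonal to
$\m a_1,\dots,\m a_{M-1}$, and pick $\m c\in\Z^M$ with $\m c^T\m d=1$. The real
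vector $\m e=\m Q\m d/(\m d^T\m Q\m d)$ also has $\m e^T\m d=1$, so
\[
\m c=\m e+\sum_{m<M}t_m\m a_m
\]
for some $\m t\in\R^{M-1}$.

Cut $[0,1)^{M-1}$ into $N=(2M)^{M-1}$ cubes of side $1/(2M)$. Two of the points
$\m 0,\m t,\dots,N\m t$, taken modulo $1$, fall in the same cube. Their
difference gives integers $1\le q\le N$ and $k_1,\dots,k_{M-1}$ with
$|qt_m-k_m|\le1/(2M)$. The integer vector
\[
\m a=q\m c-\sum_{m<M}k_m\m a_m=q\m e+\sum_{m<M}(qt_m-k_m)\m a_m
\]
has $\m a^T\m d=q\ne0$. It is therefore independent of
$\m a_1,\dots,\m a_{M-1}$ and may replace $\m a_M$. By minimality,
\[
\tau\le\nu(\m a)\le N\nu(\m e)+\tau/2 .
\]
Since $\nu(\m e)^{-2}=\m d^T\m Q\m d$, this gives
$\m d^T\m Q\m d\le4N^2\tau^{-2}\le\kappa\,\gamma(\m Q)$.
\end{IEEEproof}

\begin{lemma}[Union Bound]\label{l:ub}
Let $\m F$ be a random $L\times M$ matrix such that $\m F\m u$ has a density
bounded by $1$ for every unit vector $\m u$. The probability that some nonzero
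$\m d\in\Z^M$ satisfies $\|\m d\|\le D$ and $\|\m F\m d\|\le s$ is at most
\[
M3^M(2s)^L\sum_{1\le j\le D}j^{M-1-L}.
\]
\end{lemma}

\begin{IEEEproof}
At most $2M(2j+1)^{M-1}\le M3^Mj^{M-1}$ integer vectors have
$\|\m d\|_\infty=j$. For each of them, $\|\m F\m d\|\le s$ confines
$\m F\m d/\|\m d\|$ to a cube of volume $(2s/j)^L$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:dmt}]
If $\rif\le R$, then $\gamma(\m Q)\le\Gamma$, and Lemma~\ref{l:ex} gives a
nonzero integer vector with
\[
\|\m d\|^2+\snr\,\|\m H\m d\|^2\le\kappa\Gamma .
\]
For a unit vector $\m u$, the $2\nr$ entries of $\m H\m u$ are i.i.d.\
$\mathcal N(0,\frac12)$, so their joint density is at most $\pi^{-\nr}$. Apply
Lemma~\ref{l:ub} with $L=2\nr\ge M$, $D^2=\kappa\Gamma$, and
$s^2=\kappa\Gamma/\snr$. The sum is at most $\sum_{j\le D}1/j\le1+\ln D$, so
\[
\P(\rif\le R)\le M3^M\Big(\frac{4\kappa\Gamma}{\snr}\Big)^{\nr}
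\Big(1+\tfrac12\ln(\kappa\Gamma)\Big).
\]
This is \eqref{e:up}.

Conversely, every full-rank $\m A$ has a row with $a_{m,1}\ne0$. By
Cauchy--Schwarz, $1\le a_{m,1}^2\le(\m a_m^T\m Q^{-1}\m a_m)\,Q_{1,1}$. Thus
$\gamma(\m Q)\le1+\snr\,\|\m h_1\|^2$, and $\rif<R$ whenever
$\|\m h_1\|^2<x=(\Gamma-1)/\snr$. Since $\|\m h_1\|^2$ is a sum of $\nr$
independent unit exponentials, this has probability at least
$(1-e^{-x/\nr})^{\nr}$, which gives \eqref{e:low}.

At multiplexing gain $r$, both $\Gamma$ and $\Gamma-1$ are
$\snr^{r/\nt+o(1)}$. Both bounds are then $\snr^{-\nr(1-r/\nt)+o(1)}$.
\end{IEEEproof}

\section{Proof of Corollary~\ref{c:exact}}\label{a:exact}

The lower bound \eqref{e:low} carries over because
$R_{\mathrm{exact}}\le\rif$. For the upper bound, let $s^2=\kappa\Gamma/\snr$.
We may assume $s\le1$. If $R_{\mathrm{exact}}\le R$, then Lemma~\ref{l:ex},
applied to the almost surely positive definite matrix $\snr\,\m H^T\m H$, gives
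a nonzero integer vector with $\|\m H\m d\|\le s$. Hence either
$\|\m d\|\le s^{1-\nr}$ or $\lambda_{\min}(\m H)\le s^{\nr}$.

By Lemma~\ref{l:ub}, the first case has probability
$O\big(s^{2\nr}(1+\ln\frac1s)\big)$. In the second case,
$\|\m H_{\mathrm C}\m u\|\le s^{\nr}$ for a complex unit vector $\m u$, and
some entry of $\m u$ has modulus at least $\nt^{-1/2}$. The corresponding
column of $\m H_{\mathrm C}$ then lies within $\nt^{1/2}s^{\nr}$ of the span of
the others, which is a proper subspace. Given the other columns, its component
along a unit normal to that subspace is $\mathcal{CN}(0,1)$. So this has
probability at most $\nt s^{2\nr}$ for each of the $\nt$ columns. In total, the
outage probability is $O\big((\Gamma/\snr)^{\nr}\log\snr\big)$.
\hfill\IEEEQED

\section{Proof of Theorem~\ref{t:dof}}\label{a:dof}

Call a $K$-dimensional subspace $U\subseteq\R^M$ \emph{good} if, for each
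$\epsilon>0$, there is a $c>0$ such that
\begin{equation}\label{e:good}
\|\m d\|^2+\rho\,\dist(\m d,U)^2\ge c\,\rho^{1-K/M-\epsilon}
\end{equation}
for all $\rho\ge1$ and all nonzero $\m d\in\Z^M$.

\begin{lemma}\label{l:good}
A uniformly random subspace is almost surely good.
\end{lemma}

\begin{IEEEproof}
The case $K=M$ is trivial. Otherwise let $L=M-K$ and take $U=\ker\m F$, where
$\m F$ is an $L\times M$ standard Gaussian matrix. Put $t=\rho^{L/M-\epsilon}$.
By Lemma~\ref{l:ub}, the probability that
$\|\m d\|^2+\rho\|\m F\m d\|^2\le t$ for some nonzero $\m d\in\Z^M$ is
\[
O\big((t/\rho)^{L/2}\,t^{K/2}\big)=O(\rho^{-M\epsilon/2}).
\]
This is summable over $\rho=2^i$, so almost surely the event occurs for only
finitely many $i$. We have
$\|\m F\m d\|\le\lambda_{\max}(\m F)\dist(\m d,U)$, and the left side of
\eqref{e:good} is at least $1$ and nondecreasing in $\rho$. Hence
\eqref{e:good} holds for all $\rho\ge1$ with some $c>0$. Finally, let
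$\epsilon$ run through a sequence tending to $0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:dof}]
The column space of a standard Gaussian matrix is uniformly distributed. By
Lemma~\ref{l:good}, for almost every $\m J$, the column space $U$ of
$\m H^{-1}\m J$ is $K$-dimensional and good. Fix such a $\m J$ and let
$\snr\ge1$.

The matrix $(\m I+\inr\,\m J\m J^T)^{-1}$ dominates both
$(1+\inr\,\lambda_{\max}^2(\m J))^{-1}\m I$ and the orthogonal projection onto
$(\m HU)^\perp$. Also,
$\dist(\m H\m d,\m HU)\ge\lambda_{\min}(\m H)\dist(\m d,U)$. So for $\m Q$ as
in \eqref{e:QJ} and all nonzero $\m d\in\Z^M$,
\begin{align*}
\m d^T\m Q\m d&\ge c'\,\frac{\snr}{\inr}
\big(\|\m d\|^2+\inr\,\dist(\m d,U)^2\big)\\
&\ge c'c\,\snr\cdot\inr^{-K/M-\epsilon},
\end{align*}
where $c'>0$ depends only on $\m H$ and $\m J$. By Lemma~\ref{l:ex}, the same
bound holds for $\kappa\,\gamma(\m Q)$. Letting $\epsilon\to0$ shows that the
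lower limit is at least $M-K\alpha$.

Conversely, Hadamard's inequality gives
\[
\prod_m\m a_m^T\m Q^{-1}\m a_m\ge\det(\m A\m Q^{-1}\m A^T)\ge1/\det\m Q
\]
for every full-rank integer $\m A$. Therefore
\[
\gamma(\m Q)^M\le\det\m Q=
\frac{\det(\m I+\inr\,\m J\m J^T+\snr\,\m H\m H^T)}
{\det(\m I+\inr\,\m J\m J^T)},
\]
which is $O(\snr^{M-K\alpha})$ since $\inr\le\snr$.
\end{IEEEproof}

\begin{remark}
The lower bound does not use the leading term $\m I$ in \eqref{e:QJ}, so it
holds for exact integer-forcing as well.
\end{remark}

\section{Proof of Theorem~\ref{t:code}}\label{a:code}

Earlier proofs construct good nested lattices \cite{ng,oe16} or use joint
typicality \cite{lim}. We instead draw the codewords first and define the
messages as their hashes. This reversal is the method of Renes and Renner
\cite{rr} and of Yassaee, Aref, and Gohari \cite{yag}. The use of one linear
hash at all encoders is due to K\"orner and Marton \cite{km}, and the estimate
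\eqref{e:hash} is the leftover hash lemma \cite{ill}.

\noindent\textbf{The Code:} Let $R_0=R/M$ and
$\mathcal S=\{\m v\in\Z^n:\|\m v\|\le n\}$. Take a prime $2n<p\le4n$, set
$k=\lceil nR_0/\log p\rceil$, and let $k'$ be the largest integer with
$p^{k+k'}\le|\mathcal S|/n$. The set $\mathcal S$ contains every integer vector
with $\|\m v\|_\infty\le\sqrt n$, so $|\mathcal S|\ge n^{n/2}$ and $k'\ge1$ for
large $n$. Moreover,
\begin{equation}\label{e:kprime}
p^{k'}\ge|\mathcal S|\,2^{-nR_0}/(np^2).
\end{equation}
Draw $\m G_1\in\Z_p^{k\times n}$, $\m G_2\in\Z_p^{k'\times n}$, and
$\m s_1,\dots,\m s_M\in\Z_p^{k'}$ independently and uniformly. Products with
$\m G_1$ and $\m G_2$ are taken modulo $p$.

Encoder $\ell$ picks $\m v_\ell$ uniformly among the points of $\mathcal S$
with $\m G_1\m v=\m w_\ell$ and $\m G_2\m v=\m s_\ell$, using $\m 0$ if there
is none. It sends $\m x_\ell=\sqrt{\snr/n}\,\m v_\ell$, which meets the power
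constraint. The codebooks are thus drawn from shifts of the single lattice
$\{\m v\in\Z^n:\m G_2\m v=\m 0\}$.

Decoder $m$ finds the point $\hat{\m v}\in\Z^n$ nearest to
$\sqrt{n/\snr}\,\m Y^T\m b_m$ subject to
$\m G_2\hat{\m v}=\sum_\ell a_{m,\ell}\m s_\ell$, and outputs
$\m G_1\hat{\m v}$.

\noindent\textbf{Reversing the Encoders:} Consider a second experiment in which
the $\m v_\ell$ are i.i.d.\ uniform on $\mathcal S$, independent of
$\m G=(\m G_1,\m G_2)$, and
$(\m w_\ell,\m s_\ell)=(\m G_1\m v_\ell,\m G_2\m v_\ell)$. Let $\mu$ be the law
of this pair given $\m G$, on a set of $N=p^{k+k'}$ values. Distinct points of
$\mathcal S$ are distinct modulo $p$, so they have the same hash with
probability $1/N$. Hence $\E\sum_y\mu(y)^2\le1/|\mathcal S|+1/N$, and
Cauchy--Schwarz gives
\begin{equation}\label{e:hash}
\E\sum_y\Big|\mu(y)-\frac1N\Big|\le\sqrt{N/|\mathcal S|}\le n^{-1/2}.
\end{equation}
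Given $\m G$ and $(\m w_\ell,\m s_\ell)$, the law of $\m v_\ell$ is the same in
both experiments. Their error probabilities therefore differ by at most
$Mn^{-1/2}$, and we analyze the second.

\noindent\textbf{Error Probability:} Fix $\m H$ with $\rif(\m H)>R$, take
optimal $\m A$ and $\m B$, and choose $\theta$ with
$\max_m\sigma_m/\sqrt{\snr}<\theta<2^{-R_0}$. The input to decoder $m$ is
$\m v+\sqrt{n/\snr}\,\m e$, where
\[
\m v=\sum_\ell a_{m,\ell}\m v_\ell,\qquad
\m e=\m X^T(\m H^T\m b_m-\m a_m)+\m Z^T\m b_m .
\]
The set $\mathcal S$ is invariant under sign changes and permutations of
coordinates, so $\E\,\m x_\ell\m x_\ell^T\preceq\snr\,\m I$. Each inner product
between two of the independent vectors $\m x_1,\dots,\m x_M,\m Z^T\m b_m$ thus
has second moment $O(n)$. By Chebyshev's inequality and the law of large
numbers, $\|\m e\|^2/n\le\sigma_m^2+o(1)$ with probability tending to $1$. The
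decoder input is then within distance $\theta n$ of $\m v$.

Condition on such an outcome of $\m X$ and $\m Z$, which are independent of
$\m G$. The point $\m v$ satisfies the decoder's constraint. So
$\hat{\m v}\ne\m v$ requires another integer point $\m v'$, within $\theta n$
of the input, with $\m G_2(\m v'-\m v)=\m 0$. Since
$0<\|\m v'-\m v\|\le2\theta n<p$, each candidate has probability $p^{-k'}$.
Placing a unit cube around each integer point and comparing volumes, the number
of candidates is at most
\[
|\mathcal S|\Big(\frac{\theta n+\sqrt n/2}{n-\sqrt n/2}\Big)^n
=|\mathcal S|\,\theta^n2^{o(n)} .
\]
By \eqref{e:kprime}, the conditional error probability is at most
$(\theta2^{R_0})^n2^{o(n)}\to0$. When $\hat{\m v}=\m v$, the output is
$\sum_\ell a_{m,\ell}\m w_\ell\bmod p$. These equations determine the messages
as soon as $p>|\det\m A|$.

The ensemble does not depend on $\m H$. By dominated convergence, its average
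error probability is at most $\P(\rif\le R)+o(1)$. Some realization of $\m G$,
the $\m s_\ell$, and the encoders' choices does at least as well.
\hfill\IEEEQED

\end{document}
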